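# From bare holes to skyrmions: The critical nearest-neighbor repulsion of the Hofstadter-Fermi-Hubbard model at weak flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hole-doped quantum Hall ferromagnet contains either bare holes or skyrmions, depending on the interaction. Simulations of the Hofstadter-Fermi-Hubbard model on thin cylinders found hole skyrmions once a nearest-neighbor repulsion $V$ was added to the on-site repulsion $U$. Here we determine how much repulsion is needed. We treat the full model, without band projection, in the two-dimensional thermodynamic limit at fixed small hole doping of $\nu=1$. We prove that, as the flux $\alpha$ tends to zero, the onset of skyrmions lies between $\pi\alpha U_*/256$ and $11\pi\alpha U_*/2304$, where $U_*$ is an explicit renormalization of $U$. Hence every fixed $V>0$ stabilizes hole skyrmions at weak flux, and we obtain their binding energy in closed form. The threshold is nonzero because the Hofstadter band differs from a Landau level.

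## I. Introduction

Skyrmions are the characteristic charged excitations of quantum Hall ferromagnets [1]. For a contact repulsion in the lowest Landau level (LLL), hole skyrmions of all sizes are degenerate with the bare hole [2]. Small corrections to the interaction or to the band therefore decide which of them appears.

Simulations of Hofstadter-Hubbard models found skyrmions in the ground state above $\nu=1$, but polarized holes below it [3,4]. Pauw, Schollwöck, Goldman, Paeckel and Palm [5] then showed numerically that nearest-neighbor repulsion stabilizes hole skyrmions. Their evidence compares $V=0$ with $V=J$, at $U=8J$ and $\alpha=1/4$, on a cylinder four sites around. It leaves open whether the effect survives in two dimensions and how large $V$ must be.

Related questions have been studied in other settings. For Haldane pseudopotentials with $V_0=\infty$, Wójs and Quinn [6] extrapolated from finite spheres that skyrmions win when $V_2<V_1/2$. Gao and Khalaf [7] constructed exact spin polarons in ideal Chern bands and treated other interactions variationally. Park and Rosch [8] compared skyrmions with quasiparticles in moiré bands within Hartree-Fock theory. We know of no controlled result for the threshold in the lattice model.

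In this work, we answer both questions at weak flux. Bond repulsion favors skyrmions by an energy of order $\alpha^2V$. On-site repulsion opposes them by an energy of order $\alpha^3U$, through the lattice correction to the Landau orbital computed by Harper, Simon and Roy [9]. We prove upper and lower bounds that capture this competition, including the mixing with all higher bands. The renormalized couplings are lattice counterparts of those derived by Seiringer and Yngvason [10] in the continuum at fixed particle number.

Sections II and III introduce the model and the diagnostics. Section IV solves an auxiliary LLL problem, Sec. V contains the main theorem, and Sec. VI concludes. The appendices prove the single-particle and band-mixing estimates.

## II. Model and Methods

We study
$$
H=\sum_{x,y,\sigma}h(x,y)\psi^\dagger_{x\sigma}\psi_{y\sigma}+U\sum_x n_{x\uparrow}n_{x\downarrow}+V\sum_{\langle xy\rangle}n_xn_y ,
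$$
$$
(hF)(x)=J\sum_e\big[F(x)-e^{i\pi\alpha\,x\wedge e}F(x+e)\big],
$$
on $\mathbb Z^2$, where $e$ runs over the four unit vectors. This is the model of Ref. [5] in the symmetric gauge, up to a chemical potential. We set $J=1$ in all proofs.

We use infinite-lattice states $\omega$ that are invariant under $\mathrm U(1)$ and under magnetic translations, with density $\alpha(1-\delta)$. Their minimal energy density is the thermodynamic limit of the ground-state energy density, for any boundary conditions. Minimizers are called ground states. We write $\|X\|_\omega^2=\omega(X^\dagger X)$, and $\|X\|$ for the operator norm. Constants $C,c>0$ do not depend on $\alpha$. The exponent $M$ is fixed, but can be chosen arbitrarily large.

We use one published spectral result [11]. For small $\alpha$, the lowest spectral cluster of $h$ has width $O(\alpha^M)$, lies at $\epsilon_0=2\pi\alpha J+O(\alpha^2)$, and holds $\alpha$ states per site. The remaining spectrum lies above $6\pi\alpha J-O(\alpha^2)$.

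Let $P$ project on this band and set $Q=1-P$. Split the field as $\psi=\phi+\chi$, with $\phi=P\psi$ and $\chi=Q\psi$.

Let $\mathcal F$ be the LLL, realized as entire functions with weight $e^{-|\zeta|^2}d^2\zeta/\pi$. Its orbitals are $|m\rangle=\zeta^m/\sqrt{m!}$, with annihilators $c_{m\sigma}$. Write $W(x)$ for the oscillator displacement by $\sqrt{\pi\alpha}(x_1+ix_2)$. Appendix A identifies the band with $\mathcal F$ so that
$$
\phi_{x\sigma}=\sqrt\alpha\,c_\sigma(W(x)\tilde u),\qquad \tilde u=u+O(\alpha^M),\qquad u=|0\rangle+\varepsilon|4\rangle+O(\alpha^2),\qquad \varepsilon^2=\frac{\pi^2\alpha^2}{384}. \tag{1}
$$
Here $\tilde u$ and $u$ are unit vectors, and $u$ combines a bounded number of orbitals. Moreover, $|P(x,y)|\le\alpha$ and $\sum_y|P(0,y)|\le C$.

## III. Detecting and probing skyrmions

### A. Energetic landscape

Let $\mathcal E(\omega)$ be the energy per flux quantum, measured from $\epsilon_0(1-\delta)$. Let $\mathcal E_0$ be its minimum, and $\mathcal E_{\rm FM}$ its minimum over fully polarized states. The **binding energy per hole** is
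$$
\Delta=(\mathcal E_{\rm FM}-\mathcal E_0)/\delta\ \ge 0 .
$$
If $\Delta>0$, no ground state is fully polarized.

### B. Pair amplitudes

Call an LLL state *invariant* if it is invariant under $\mathrm U(1)$ and all displacements. Let $|j,m)$ be the pair state with center-of-mass index $j$ and relative angular momentum $m$, and let $Y_{jm}$ annihilate it. The pair is a singlet for even $m$. For odd $m$ it is a triplet, and we sum over its three components.

By Schur's lemma, $\omega(Y_{jm}^\dagger Y_{j'm'})$ vanishes for $j\ne j'$ and is otherwise independent of $j$. Define
$$
p_m=\omega(Y_{0m}^\dagger Y_{0m}),\qquad f=\frac{p_2}{2\delta}.
$$
There are $2p_m$ pairs of relative momentum $m$ per flux quantum.

We call $f$ the **skyrmion fraction**. Section IV shows that it equals $0$ for bare holes and tends to $1$ for large skyrmions, and relates it to the Pontryagin density.

For a lattice state, we define $p_m$ by restricting to the band and averaging over displacements within one plaquette. The averaging changes the expectations used below by $O(\alpha^M)$ (Appendix A).

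## IV. Continuum: Lowest Landau level

### A. Summary of main findings

Let $n_m$ be the spin-summed occupation of orbital $m$, and set $\hat n=n_0+n_1$. Since $\hat n$ is an integer,
$$
q=\tfrac12\,\omega\big((\hat n-1)(\hat n-2)\big)\ge0 .
$$
Inequalities of this kind are standard for point processes [12]. This one turns out to be saturated both by polarized holes and by an isolated skyrmion.

**Proposition 1.** Every invariant state of filling $1-\delta$ satisfies
$$
p_1+\tfrac12p_2+\tfrac52p_0=1-2\delta+q,\qquad p_2\le2\delta+5p_0 . \tag{2}
$$
For $0\le\delta\le1/3$ there is a fully polarized invariant state with $q=0$.

**Proposition 2.** Fix $s>0$. For every small $\delta$ there is a translation-averaged skyrmion crystal with $p_0=0$. As $\delta\to0$, it satisfies
$$
\frac q\delta\to0,\qquad \frac{p_2}{\delta}\to\frac{2s}{s+1},\qquad \frac{p_4}{\delta}\to\frac43\frac{s}{s+1}+\frac83\frac{s}{s+2}. \tag{3}
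$$

These statements prove the criterion of Ref. [6] at finite $V_0$ and finite doping. Indeed, the pseudopotential energy per flux quantum is
$$
2\sum_{m\le2}V_mp_m=2V_1(1-2\delta+q)+(2V_0-5V_1)p_0+(2V_2-V_1)p_2 .
$$
Suppose $V_0\ge5V_1/2>0$. If $V_2\ge V_1/2$, a polarized state is a ground state for all $\delta\le1/3$. If $V_2<V_1/2$, no polarized state is a ground state at small $\delta>0$.

### B. Results and discussion

*Counting pairs (proof of Proposition 1).* Orbitals $0$ and $1$ support three triplet pairs, of total weight $p_1$. They also support the singlets
$$
|0,0),\qquad |1,0),\qquad \big[|2,0)-|0,2)\big]/\sqrt2 .
$$
Hence $\omega(\hat n(\hat n-1))/2=p_1+\frac52p_0+\frac12p_2$. Since $\omega(\hat n)=2(1-\delta)$, the identity in (2) follows.

Put $D_m=n_{m\uparrow}n_{m\downarrow}$. The projector on $n_0=0$ is $1-n_0+D_0$, so
$$
D_1\le(1-n_0+D_0)+D_1n_0 .
$$
The operator $Y_{10}^\dagger Y_{10}$ conserves $n_1$ and equals $n_0/2$ when $n_1=2$. Thus $D_1n_0\le2Y_{10}^\dagger Y_{10}$. Taking expectations gives $(p_0+p_2)/2\le\delta+3p_0$, which is the inequality in (2).

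In a polarized state, $q$ is the probability of a hole pair with $m=1$. It vanishes around every center if $N$ holes form the $1/3$ Laughlin state. These holes occupy orbitals below $3N$. Average this state over displacements in a disk of $3N$ flux quanta and take a weak limit. The result is invariant, with $\delta=1/3$ and $q=0$. Mixing it with the filled level gives all smaller $\delta$. ∎

*Holomorphic textures.* For meromorphic $w$, fill the subspace
$$
\mathcal M_w=\{(F_\uparrow,F_\downarrow)\in\mathcal F\oplus\mathcal F:\ F_\downarrow=wF_\uparrow\}.
$$
These are the hard-core states of Ref. [2].

Center the orbitals at a regular point $z$ and compare Taylor coefficients. In any product of annihilators acting on the state, $c_{j\downarrow}$ can be replaced by $w(z)c_{j\uparrow}$ plus terms proportional to $w^{(j-i)}(z)c_{i\uparrow}$ with $i<j$. This has three consequences.

1. The term $w(z)$ cancels in every singlet. So $\|Y_{00}\|_\omega=0$, and $\|Y_{0m}\|_\omega\le C_m\max_{1\le k\le m}|w^{(k)}(z)|$ for even $m\ge2$.
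2. We have $\hat n\le2$. The local value $q(z)$ is therefore the probability of $\hat n=0$, which is at most the hole density $\rho(z)=1-\omega(n_0)$.
3. We have $\omega(D_1)=|w'|^2(1+|w|^2)^{-2}\,\omega(Y_{01}^\dagger Y_{01})$.

The average of $\omega(D_1)$ is $\delta f$. So $f$ is the Pontryagin charge per hole, weighted by the local probability of a triplet pair.

*One skyrmion.* Take $w=\sqrt s/\zeta$. The occupied orthonormal spinors are
$$
(\zeta,\sqrt s)\,\frac{\zeta^k}{\sqrt{k!\,(k+1+s)}},\qquad k\ge0 .
$$
Orbital $m$ has occupation deficit $s/(m+s)-s/(m+1+s)$, so $\int\rho\,d^2z/\pi=1$. The occupied spinor $(\zeta,\sqrt s)e^{\bar z\zeta}$ lies in the span of orbitals $0$ and $1$ centered at $z$. Hence $q(z)=0$ everywhere.

The singlet component of $(\zeta_1,\sqrt s)\otimes(\zeta_2,\sqrt s)$ is $\sqrt s(\zeta_1-\zeta_2)/\sqrt2$. This is $\sqrt s$ times the raising operator of the relative motion. For even $m\ge2$, the total number of $m$-pairs is therefore
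$$
\mathcal N_m=sm\,\mathrm{Tr}\big[\Pi_{m-1}(N_1+1+s)^{-1}(N_2+1+s)^{-1}\big].
$$
Here $\Pi_j$ projects on relative momentum $j$, and $N_i$ is the orbital index of particle $i$.

Set $d=2-x-y$ and $r=(x+y-2xy)/d$. The two-oscillator trace formula gives
$$
\sum_j\lambda^j\,\mathrm{Tr}[\Pi_jx^{N_1}y^{N_2}]=\big[1-\tfrac12(x+y)(1+\lambda)+xy\lambda\big]^{-1}=\frac{2}{d(1-\lambda r)} .
$$
Using $(N+1+s)^{-1}=\int_0^1x^{N+s}dx$, we find
$$
\mathcal N_m=2ms\int_0^1\!\!\int_0^1(xy)^s\,\frac{r^{m-1}}d\,dx\,dy .
$$

With $\mathcal D=x\partial_x-y\partial_y$ and $v=(x-y)/d$, differentiation gives
$$
\mathcal Dv=2r/d,\qquad \mathcal D[v(r^2+2xy)]=6r^3/d .
$$
For any $X$, the expression $(xy)^s\mathcal DX$ is a divergence. On the edge $x=1$ we have $v=r=1$, and on $y=1$ we have $v=-1$, $r=1$. The corner $(1,1)$ contributes nothing because $v$ and $r$ are bounded. Thus
$$
\mathcal N_2=\frac{4s}{s+1},\qquad \mathcal N_4=\frac83\frac s{s+1}+\frac{16}3\frac s{s+2}. \tag{4}
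$$

*Skyrmion crystals (proof of Proposition 2).* Let $w_1$ be the odd elliptic function with simple poles on $\mathbb Z[i]$, residue one at the origin, and $w_1(\zeta+1)=w_1(\zeta+i)=-w_1(\zeta)$. It is a rescaled Jacobi function ds. Set
$$
w=\frac{\sqrt s}{L}\,w_1(\zeta/L),\qquad \delta=\pi/L^2 .
$$
For large $L$, the coherent states at the poles form a Riesz sequence. The functions vanishing at the poles therefore have filling $1-\delta$. The space $\mathcal M_w$ is the graph of a bounded periodic map on these functions, so it has the same filling. In particular, $\rho$ integrates to one over each cell.

As $L\to\infty$, the projector on $\mathcal M_w$ converges strongly to that of the single skyrmion. Two facts show this.

- Weak limits of vectors in $\mathcal M_w$ satisfy $\zeta F_\downarrow=\sqrt sF_\uparrow$, because point evaluations are continuous.
- With the Weierstrass function $\sigma$, the vectors $L\sigma(\zeta/L)\zeta^k(1,w)$ converge in norm to $\zeta^k(\zeta,\sqrt s)$. Dominated convergence applies, since both components are bounded by a polynomial times $e^{\pi|\zeta|^2/2L^2}$.

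Local expectations therefore converge pointwise in the central cell. By consequence 1, the singlet densities are bounded by $Cs/|z|^4$ for $|z|\ge1$. Their cell integrals thus converge to $\mathcal N_m/2$.

Finally, $q(z)\le\rho(z)$, and $\rho$ converges pointwise with its integral preserved. So the cell integral of $q(z)$ tends to zero. Averaging over translations and using (4) gives (3). ∎

## V. Lattice: Hofstadter band at weak flux

### A. Summary of main findings

Define
$$
\frac1{U_*}=\frac1U+g_{\rm S},\qquad g_{\rm S}=\frac{\ln(1/\alpha)}{8\pi J},\qquad\qquad \frac1{V_*}=\frac1V+g_{\rm T},\qquad g_{\rm T}=\frac{1-2/\pi}{2J},
$$
and the energy scales
$$
E_V=2\pi\alpha^2V_*,\qquad E_U=\frac{\pi^2\alpha^3}{768}U_*,\qquad E=E_U+E_V .
$$

**Theorem.** Fix $\kappa\ge1$ and $0<\delta\le1/3$. Let $\alpha\to0$ with $J\alpha^\kappa\le U\le\kappa J$ and $0\le V\le\kappa U$. The following hold uniformly in these couplings.

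(a) $\mathcal E_{\rm FM}=E_V(1-2\delta)+o(E)$.

(b) Every ground state has $f\le1+o(1)$ and
$$
0\le\Delta\le(E_V-6E_U)f+o(E).
$$

(c) There is a function $\eta(\delta)$, independent of the couplings and tending to zero with $\delta$, such that
$$
\Delta\ge\sup_{s>0}\Big[\Big(E_V-\frac{20}3E_U\Big)\frac s{s+1}-\frac43E_U\frac s{s+2}\Big]-\eta(\delta)E-o(E).
$$

The bound in (b) changes sign at $E_V=6E_U$. The bracket in (c) becomes positive, at small $s$, once $E_V>22E_U/3$. In terms of $V$, these two points are asymptotically
$$
\boxed{\,V_-=\frac{\pi}{256}\,\alpha U_*\approx0.0123\,\alpha U_*,\qquad V_+=\frac{11\pi}{2304}\,\alpha U_*\approx0.0150\,\alpha U_*\,}
$$

For fixed $\theta>0$, the theorem gives the following regimes as $\alpha\to0$.

| Repulsion | Doping | Binding energy $\Delta$ | Skyrmion fraction $f$ |
|---|---|---|---|
| $V\le(1-\theta)V_-$ | $\delta\le1/3$ | $o(E)$ | $o(1)$ |
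| $V\ge(1+\theta)V_+$ | $\delta<\delta_0(\theta)$ | at least $c_\theta E$ | at least $c_\theta$ |
| $V\gg\alpha U_*$ | $\delta$ small | $2\pi\alpha^2V_*[1+O(\eta)+o(1)]$ | at least $1-\eta-o(1)$ |

The second row uses $s=\theta$ in (c), and the third uses $s\to\infty$. The pure Hubbard model belongs to the first row. Any fixed $U,V>0$ belong to the third.

### B. Results and discussion

*Pair operators.* Define the on-site singlet and the bond triplets by
$$
B^{\rm S}=\psi_{0\downarrow}\psi_{0\uparrow},\qquad B^{\rm T}_{e,\sigma\sigma'}=\tfrac12(\psi_{0\sigma}\psi_{e\sigma'}+\psi_{0\sigma'}\psi_{e\sigma}).
$$
Let $B'$ be the bond singlet, which has the opposite relative sign. Squared norms of bond operators are summed over spins and over $e=e_1,e_2$. The letter $A$ denotes the same operators with $\phi$ in place of $\psi$, and a site subscript denotes a translate. Then
$$
\alpha\,\mathcal E(\omega)=\mathcal K+U\|B^{\rm S}\|_\omega^2+V\|B^{\rm T}\|_\omega^2+V\|B'\|_\omega^2+O(\alpha^M). \tag{5}
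$$
Here $\mathcal K$ is the energy per site of $h-\epsilon_0$ in the higher bands. Their particle density $n_\chi$ satisfies $\mathcal K\ge c\alpha n_\chi$.

**Lemma 1.** Every state satisfies
$$
\|A^{\rm T}\|_\omega^2=2\pi\alpha^3p_1+O(\alpha^{7/2}),\qquad 
\|A^{\rm S}\|_\omega^2\ge\alpha^2\max\{\tfrac32\varepsilon^2p_2-C\alpha^3,\ \tfrac12p_0-C\alpha^2\}.
$$
For a band state with $p_0=0$, we have $\|A'\|_\omega\le C\alpha^2$ and
$$
\|A^{\rm S}\|_\omega^2=\alpha^2\varepsilon^2(\tfrac32p_2+\tfrac14p_4)+O(\alpha^5).
$$

*Proof.* By (1), $W(e)u=u+\beta_e|1\rangle+O(\alpha)$ with $|\beta_e|^2=\pi\alpha$. The triplet part of $u\otimes W(e)u$ thus starts with the $m=1$ pair, which gives the first formula. Its singlet part has $m=0$ up to $O(\alpha)$, which bounds $A'$.

For the on-site pair, passing to center-of-mass and relative oscillators gives
$$
u\otimes u=|0,0)+\tfrac\varepsilon2|0,4)+\sqrt{\tfrac32}\,\varepsilon|2,2)+\tfrac\varepsilon2|4,0)+O(\alpha^2).
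$$
Different center-of-mass indices contribute orthogonally. Keeping only $j=2$, or only $j=0$, gives the two lower bounds. Keeping all terms when $p_0=0$ gives the equality. ∎

The term $|2,2)$ is the origin of the threshold. It acts as a pseudopotential $V_2$ of order $\alpha^3U$, which skyrmions feel and polarized states do not.

*Band mixing.* The next two lemmas are proved in Appendices B and C.

**Lemma 2.** If $\mathcal K\le C\alpha^3$, then
$$
\|A^{\rm S}\|_\omega\le\|B^{\rm S}\|_\omega+(1+o(1))\sqrt{g_{\rm S}\mathcal K},\qquad
\|A^{\rm T}\|_\omega\le\|B^{\rm T}\|_\omega+\sqrt{g_{\rm T}\mathcal K}+o(\alpha^{3/2}).
$$

**Lemma 3.** For each invariant LLL state with $p_0=0$, there is a lattice state with the same spin-resolved filling and
$$
\mathcal E\le E_Vp_1+E_U(3p_2+\tfrac12p_4)+o(E).
$$

We distinguish two regimes. In regime I, $V\le\sqrt\alpha$, so $V_*=V(1+o(1))$. In regime II, $V>\sqrt\alpha$, so $E_U=o(E)$.

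*Proof of the theorem.* Apply Lemma 3 to the polarized state of Proposition 1. This gives $\mathcal E_{\rm FM}\le E_V(1-2\delta)+o(E)$.

Now let $\omega$ minimize the energy, either among all states or among polarized states. Each nonnegative term in (5) is at most $C\alpha E$. Hence $\mathcal K\le C\alpha^3$ and $n_\chi\le C\alpha^2$, and the band has hole filling $\delta+O(\alpha)$. Since $E\le C\alpha^2U$, Lemmas 1 and 2 give
$$
p_0\le C(E/\alpha)(1/U+g_{\rm S})+C\alpha^2=o(1).
$$

In regime I, Lemma 2 and the Cauchy-Schwarz inequality give
$$
\mathcal K+U\|B^{\rm S}\|_\omega^2\ge(1-o(1))U_*\|A^{\rm S}\|_\omega^2 .
$$
Here $\mathcal K=o(\alpha^3)$, so also $\|B^{\rm T}\|_\omega^2\ge\|A^{\rm T}\|_\omega^2-o(\alpha^3)$. In regime II, the same argument in the triplet channel gives
$$
\mathcal K+V\|B^{\rm T}\|_\omega^2\ge V_*\big(\|A^{\rm T}\|_\omega^2-o(\alpha^3)\big).
$$

In both regimes, Lemma 1 and (2) now yield
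$$
\mathcal E(\omega)\ge E_Vp_1+3E_Up_2-o(E)\ge E_V(1-2\delta)-\delta(E_V-6E_U)f-o(E).
$$
Polarized states have $f=0$, which proves (a). Subtracting from (a) gives the bound on $\Delta$ in (b). The inequality in (2) gives $f\le1+o(1)$.

For (c), apply Lemma 3 to the crystals of Proposition 2 and use $p_1=1-2\delta+q-p_2/2$. This gives the stated bound for each fixed $s$. The functions $s/(s+1)$ and $s/(s+2)$ extend continuously to $[0,\infty]$. Finitely many values of $s$ therefore approximate the supremum, uniformly in the couplings. ∎

## VI. Conclusion and Outlook

At weak flux, the hole skyrmions reported in Ref. [5] persist in the two-dimensional thermodynamic limit, and the repulsion needed to create them vanishes as $\alpha U_*$. For the couplings $U=8J$ and $V=J$ of that work, the binding energy at small doping approaches $5.3\,\alpha^2J$ per hole. Without bond repulsion, the skyrmion fraction tends to zero.

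The result has definite limits.

- It is asymptotic in $\alpha$. We make no quantitative claim at $\alpha=1/4$, where the band width is not negligible.
- Below the threshold we prove $f\to0$ and $\Delta=o(E)$, rather than exact saturation at each nonzero $\alpha$.
- The two threshold bounds differ by a factor $11/9$. The lower one discards the $|0,4)$ amplitude, which can interfere with a small admixture of $m=0$ pairs.
- Particle doping and $\nu=1/3$ are not treated.

Determining the $|0,4)$ interference is the natural next step toward the exact threshold constant.

## Appendix A: Single-particle spectrum

Define $C_u:\mathcal F\to\ell^2(\mathbb Z^2)$ by $(C_uF)(x)=\sqrt\alpha\langle W(x)u,F\rangle$. This map intertwines magnetic translations. The Weyl relations give $hC_u=C_{\hat hu}$, where
$$
\hat h=\sum_e(1-W(e))=2\pi\alpha(2a^\dagger a+1)-\frac{\pi^2\alpha^2}{6}(a^4+a^{\dagger4})+\dots
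$$
and $a$ is the oscillator lowering operator. The omitted terms of order $\alpha^2$ conserve $a^\dagger a$.

Finite-order perturbation theory produces a quasimode $u$ of the form (1), with $\varepsilon=\pi\alpha/(8\sqrt6)$, as in Ref. [9]. Its residual is $O(\alpha^M)$ in Schwartz seminorms. By the Schur test, such seminorms bound $\|C_u\|$ uniformly in $\alpha$.

A $\mathbb Z^2$-periodic function whose $k$th derivatives are $O(\alpha^{k/2})$ equals its mean up to $O(\alpha^M)$, by its Fourier series. This justifies the averaging in Sec. III. It also applies to $W(z)C_u^\dagger C_uW(z)^\dagger$, whose mean is $1$ by the coherent-state resolution of the identity.

Thus $C_u$ is an isometry up to $O(\alpha^M)$. The spectral gap gives $PC_u=C_u+O(\alpha^M)$, after renaming $M$. The polar part of $PC_u$ is an exact intertwining isometry, so it equals $C_{\tilde u}$ for some $\tilde u=u+O(\alpha^M)$.

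Averaging $C_{\tilde u}^\dagger C_{\tilde u}=1$ over displacements gives $\|\tilde u\|=1$. The projector $C_{\tilde u}C_{\tilde u}^\dagger\le P$ therefore has the same diagonal $\alpha$ as $P$, and must equal $P$. This proves (1).

Finally, $P(0,y)=\alpha\langle u,W(y)u\rangle+O(\alpha^M)$, and the first term has Gaussian decay on the scale $\alpha^{-1/2}$. For $|y|\ge\alpha^{-2}$, use the Combes-Thomas bound $|P(0,y)|\le Ce^{-c\alpha|y|}$. Together these give $\sum_y|P(0,y)|\le C$.

Equation (1) also gives the operator-norm bounds
$$
\|\phi_e-\phi_0\|\le C\alpha,\qquad \|A^{\rm T}_{0,e}\|\le C\alpha^{3/2},\qquad \|A^{\rm T}_{0,e}+A^{\rm T}_{0,-e}\|\le C\alpha^2,\qquad \|A^{\rm T}_{y,e}-A^{\rm T}_{0,e}\|\le C\alpha^2|y| . \tag{A1}
$$

## Appendix B: Lower bound on band mixing

Let $h_0$ be the zero-flux Laplacian and $k_t$ its heat kernel. The diamagnetic inequality states that $|e^{-th}(x,y)|\le k_t(x-y)$. Set
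$$
R=(h+\alpha)^{-1}+C_0\alpha(h+\alpha)^{-2}.
$$
By the gap, we can fix $C_0$ so that $R^{-1}\le h-\epsilon_0$ on the range of $Q$. The diamagnetic inequality gives
$$
R(0,0)\le2g_{\rm S}+C,\qquad \sum_y|R(0,y)|\le C/\alpha .
$$

For a field $X_{x\sigma}$ that transforms like $\psi_{x\sigma}$, define
$$
\langle X,RX\rangle=\sum_{y,\sigma}R(0,y)\,\omega(X_{0\sigma}^\dagger X_{y\sigma}).
$$
This is the volume average of a positive quadratic form. The Cauchy-Schwarz inequality therefore gives
$$
\Big|\sum_\sigma\omega(\chi_{0\sigma}^\dagger X_{0\sigma})\Big|^2\le\langle\chi,R^{-1}\chi\rangle\langle X,RX\rangle\le\mathcal K\langle X,RX\rangle .
$$

With $\xi=\phi+\chi/2$, any two fields satisfy $\psi\psi'-\phi\phi'=\chi\xi'+\xi\chi'$. Hence $\omega((B-A)^\dagger A)=\sum_\sigma\omega(\chi_{0\sigma}^\dagger X_{0\sigma})$, with the following $X$.

- Singlet: $X_{x\uparrow}=\xi_{x\downarrow}^\dagger A_x$ and $X_{x\downarrow}=-\xi_{x\uparrow}^\dagger A_x$.
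- Triplet: $X_{x\sigma}=-\sum_{e,\sigma'}\xi_{x+e,\sigma'}^\dagger A_{x,e,\sigma\sigma'}$. All four $e$ occur, after translating half of the terms.

Consequently,
$$
\|A\|_\omega^2-\|A\|_\omega\|B\|_\omega\le\sqrt{\mathcal K\langle X,RX\rangle}. \tag{B1}
$$

Split $X=X^\phi+X^\chi$ according to $\xi$. In $\langle X^\chi,RX^\chi\rangle$, insert
$$
\chi_x\chi_y^\dagger=\delta_{xy}-P(x,y)-\chi_y^\dagger\chi_x .
$$
This produces a contact term, a $P$ term and an exchange term. Since $A$ commutes with $\chi$, the exchange term is at most $C\alpha^{-1}\|A\|^2n_\chi$.

*Singlet.* The contact term is $\frac12R(0,0)\|A\|_\omega^2$. The $P$ term and $\langle X^\phi,RX^\phi\rangle$ are at most $C\|A\|_\omega^2$. The exchange term is at most $C\mathcal K$, because $\|A\|\le\alpha$. As $g_{\rm S}\to\infty$,
$$
\langle X,RX\rangle\le(1+o(1))g_{\rm S}\|A\|_\omega^2+C\mathcal K .
$$
If $\|A\|_\omega^2\le g_{\rm S}\mathcal K$, the first claim of Lemma 2 is trivial. Otherwise $C\mathcal K$ is absorbed in the first term, and (B1) proves the claim.

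*Triplet.* By (A1), $\|X^\phi\|\le C\alpha^{5/2}$, so its form is $O(\alpha^4)$. The exchange term is also $O(\alpha^4)$. In the $P$ term, use $P(e,y)=P(0,y)+O(\alpha^{3/2})$ and $\sum_eA_{0,e}=O(\alpha^2)$. This makes it $O(\alpha^{7/2})$.

With $d_j=\delta_{e_j}-\delta_{-e_j}$, (A1) reduces the contact term to
$$
\frac14\sum_{i,j,\sigma,\sigma'}\langle d_i,Rd_j\rangle\,\omega(A_{e_i,\sigma\sigma'}^\dagger A_{e_j,\sigma\sigma'})+O(\alpha^{7/2}\ln(1/\alpha)).
$$
For any function $F$ of $h$, translation invariance gives
$$
\sum_e\langle\delta_e-\delta_0,F(\delta_e-\delta_0)\rangle=2(hF)(0,0). \tag{B2}
$$
Together with the diamagnetic inequality, this shows that $d_j$ has spectral weight $O(\lambda^2)$ in $[0,\lambda]$, uniformly in $\alpha$. Since $h\to h_0$ strongly,
$$
\langle d_i,Rd_j\rangle\to\langle d_i,h_0^{-1}d_j\rangle=2(1-2/\pi)\delta_{ij},
$$
the classical value for the square-lattice Green function.

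Thus $\langle X,RX\rangle\le g_{\rm T}\|A\|_\omega^2+o(\alpha^3)$. Inserting this in (B1), with $\mathcal K\le C\alpha^3$, proves the second claim. ∎

## Appendix C: Upper bound on band mixing

We dress the state with a unitary pair transformation, a device familiar from the dilute Fermi gas [13]. Let $\omega_0$ be the given band state, with the higher bands empty. We dress one channel, using these parameters.

| Regime | Channel | Coupling $\Lambda$ | $\gamma$ | $g$ | $t_0$ | Scale $a$ |
|---|---|---|---|---|---|---|
| I | S | $U$ | $U_*$ | $g_{\rm S}$ | $1/\alpha$ | $\alpha^2$ |
| II | T | $V$ | $V_*$ | $g_{\rm T}$ | large, fixed | $\alpha^{3/2}$ |

Lemma 1 gives $\|A\|_{\omega_0}\le Ca$. The parameter $\mu=\gamma\sqrt{\alpha t_0}$ tends to zero in both regimes.

*The flow.* Set $G_t=Qe^{-th}$. Its rows have $\ell^1$ norm at most $C$ and $\ell^2$ norm at most $C(1+t)^{-1/2}$. Let $B_y[F]$ denote $B_y$ with each $\psi$ replaced by $F\psi$. Define
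$$
\Phi_y=\gamma\int_0^{t_0}B_y[G_t]\,dt,\qquad S=\sum_y(A_y^\dagger\Phi_y-\Phi_y^\dagger A_y),
$$
with the triplet components summed.

At fixed $\alpha$, the terms of $S$ have exponentially decaying tails. They generate an infinite-volume dynamics $X(\tau)=e^{-\tau S}Xe^{\tau S}$ [14], which preserves translation invariance and both spin densities. Write $\|X\|_\tau=\|X(\tau)\|_{\omega_0}$. The trial state is the state at $\tau=1$.

The row bounds give $\|\Phi\|_\tau\le C\gamma\sqrt{t_0n_\chi}$. Also $\sum_y\|[A_0,A_y^\dagger]\|\le C\alpha$. Hence
$$
\sqrt\alpha\,\|[\chi,S]\|_\tau\le C\mu\|A\|_\tau,\qquad \|[A,S]\|_\tau\le C\mu\sqrt{\alpha n_\chi}.
$$
Gronwall's inequality yields, for $\tau\le1$,
$$
\sqrt{\alpha n_\chi}\le C\mu a,\qquad \|A(\tau)-A\|_0\le C\mu^2a . \tag{C1}
$$
The second bound holds for the band pair operators of every channel.

For $b=B[Q]$, normal ordering gives
$$
[b_0,S]=-\gamma\sum_y\Gamma(0,y)A_y+Z,\qquad \|Z\|_\tau\le C\gamma\sqrt{t_0}\,\alpha\sqrt{n_\chi}\le C\mu^2a . \tag{C2}
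$$
Here $\Gamma$ is the pair matrix element of $\int_0^{t_0}G_t\otimes G_t\,dt$, and $Z$ collects the terms of the form $\chi^\dagger\chi A$.

*The kernel in regime I.* Here $\Gamma(0,y)=\int_0^{t_0}G_t(0,y)^2dt$. Pair the opposite hoppings in $h-h_0$ and use the standard moment bounds for $k_t$. For $t\le1/\alpha$, this gives
$$
\|(h-h_0)k_t\|_2\le C\alpha\big\||x|\nabla k_t\big\|_2+C\alpha^2\big\|(1+|x|^2)k_t\big\|_2\le C\alpha(1+t)^{-1/2}.
$$
Duhamel's formula then gives $\|e^{-th}\delta_0-k_t\|_2\le C\alpha\sqrt{1+t}$. Since $|Pe^{-th}(0,y)|\le\alpha$, it follows that
$$
\sum_y|G_t(0,y)^2-k_t(y)^2|\le C\alpha .
$$

Because $p_0=0$, only the $O(\alpha)$ part of $u\otimes u$ contributes to $A_y$. Therefore $\|A_y-A_0\|_0\le C\alpha^{5/2}|y|$. We also have
$$
\int_0^{t_0}\sum_yk_t(y)^2dt=g_{\rm S}+O(1),\qquad \int_0^{t_0}\sum_y|y|k_t(y)^2dt\le C\alpha^{-1/2}.
$$
Thus $\|\sum_y\Gamma(0,y)A_y-gA_0\|_0\le Ca$ and $\gamma\sum_y|\Gamma(0,y)|\le C$.

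*The kernel in regime II.* Now $t_0$ is fixed. As $\alpha\to0$, the terms containing $P$ vanish in $\ell^1$, and $e^{-th}$ converges to the free kernel under diamagnetic domination. By (A1), we may replace $A_y$ by $A_0$. The summed kernel between bond directions $e$ and $e'$ tends to
$$
\int_0^{t_0}\big[k_{2t}(e-e')-k_{2t}(e+e')\big]dt=\delta_{ee'}\big[g_{\rm T}+O(1/t_0)\big].
$$

*The energy.* Put $\varrho=\gamma$ in regime I and $\varrho=t_0^{-1/2}+o(1)$ in regime II. Integrating (C2) and using (C1) gives
$$
\|b(\tau)+\tau\gamma gA\|_0\le C\varrho a .
$$
The mixed terms $B-A-b$ have norm at most $C\sqrt{\alpha n_\chi}$. Hence
$$
\|B\|_1\le(1-\gamma g)\|A\|_0+C\varrho a .
$$

The energy $\mathcal K$ is bounded by the higher-band energy of $h$. The commutator of that operator with $\Phi^\dagger$ is $\gamma(b-B[G_{t_0}])^\dagger$, since the integrand is a total $t$-derivative. Therefore
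$$
\mathcal K(1)\le2\gamma\int_0^1\big(\|b\|_\tau+\|B[G_{t_0}]\|_\tau\big)\|A\|_\tau\,d\tau .
$$
In regime I, $\|B[G_{t_0}]\|_\tau\le C\sqrt{\alpha n_\chi}$. In regime II, one factor of the triplet is a difference across the bond, so (B2) gives $\|B[G_{t_0}]\|_\tau\le Ct_0^{-1}\sqrt{n_\chi}$. By (C1), both are at most $C\varrho a$. Thus
$$
\mathcal K(1)\le\gamma^2g\|A\|_0^2+C\gamma\varrho a^2 .
$$
Using $1-\gamma g=\gamma/\Lambda$, we obtain
$$
\mathcal K(1)+\Lambda\|B\|_1^2\le\gamma\|A\|_0^2+C(\gamma\varrho+\Lambda\varrho^2)a^2 .
$$
The error is $o(\gamma a^2)$. In regime I this follows from $U\le\kappa$ and $U_*\to0$. In regime II it follows from $V\le CV_*$, on sending $t_0\to\infty$ after $\alpha\to0$.

It remains to bound the undressed channels.

- In regime I, the norms of the bond operators change by $O(\sqrt{n_\chi}+\mu^2a)=o(\alpha^{3/2})$. They contribute $V(\|A^{\rm T}\|_0^2+o(\alpha^3))$.
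- In regime II, singlets have no contraction with the triplet $\Phi^\dagger$. By (C1) and (C2), their norms remain $O(\alpha^2)$ at fixed $t_0$. They contribute $O(\alpha^4)=o(\alpha E)$.

Inserting Lemma 1 in (5) proves Lemma 3. ∎
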